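# Quantiles of Dirichlet means and the Stringer bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Stringer bound, introduced in 1963, is the standard upper confidence limit of monetary unit sampling in auditing. It has long been conjectured to have at least its nominal coverage for every sample size and every distribution of the errors. We prove this at all confidence levels of at least $1-\alpha_*=0.7153\ldots$, including 75%, 80%, 90%, 95% and 99%. The proof applies a block decomposition of Dirichlet-weighted random measures to show that the Stringer bound dominates a quantile of a Dirichlet mean, known as Gaffke's bound. The constant $\alpha_*$ is the exact threshold for this domination. At the remaining levels down to 50%, we prove that adding $3/(2n+2)$ to the bound is enough, where $n$ is the sample size.

*Keywords:* Bayesian bootstrap; Dirichlet means; distribution-free confidence bounds; measure-valued Markov chains; monetary unit sampling; Stringer bound.

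## 1. Introduction

Upper confidence limits for the mean of a bounded and very skewed random variable (r.v.) are a basic tool of financial auditing. Most sampled items contain no error, so normal approximations are unreliable. Auditors commonly use instead a bound proposed by Stringer [19], whose support has been mainly empirical; see [12, 2].

To state the problem, let $T_1,\dots,T_n$ be independent and identically distributed (i.i.d.) r.v.s in $[0,1]$ with mean $\mu$, and fix $\alpha\in(0,1)$. Put $m=n+1$, and let $x=(x_1,\dots,x_m)$ be the decreasing rearrangement of $(1,T_1,\dots,T_n)$. For $1\le k\le n$, let $S_k$ have the Beta distribution with parameter $(k,m-k)$, and define $p_k$ by $\mathbb P(S_k>p_k)=\alpha$. Thus $p_k$ is the exact binomial upper limit for $k-1$ errors in $n$ trials. With $p_m=1$, the Stringer bound is
$$
\mathrm{St}_\alpha(x)=p_1+\sum_{j=1}^n(p_{j+1}-p_j)x_{j+1}=x_m+\sum_{k=1}^n(x_k-x_{k+1})p_k. \tag{1}
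$$
The conjecture is that, for $\alpha\le1/2$, every $n$ and every distribution,
$$
\mathbb P\bigl(\mathrm{St}_\alpha(x)\ge\mu\bigr)\ge1-\alpha. \tag{2}
$$

Bickel [2] obtained large-sample results and a finite-sample lower bound on the coverage which deteriorates with $n$. Pap and van Zuijlen [14] showed that the bound is asymptotically conservative for $\alpha\le1/2$, and not for $\alpha>1/2$. Special distributions are treated in [13, 5]. As far as we know, (2) has not been proved for all $n$ at any fixed level.

We use a pair of standard identities, versions of which are studied by Favaro, Guglielmi and Walker [6] in their extension of the Feigin–Tweedie chain [7]. Let $W_1=1$, and let $W_2,W_3,\dots$ be independent, with $W_j$ Beta distributed with parameter $(1,j-1)$. The measure-valued Markov chain
$$
Q_j=W_j\delta_{x_j}+(1-W_j)Q_{j-1},\qquad j\ge1, \tag{3}
$$
gives Dirichlet$(1,\dots,1)$ weights to $x_1,\dots,x_j$, as in the Bayesian bootstrap [15]. Write $M(x_1,\dots,x_j)$ for the mean of $Q_j$. As in the distributional equation of [6], one can split off a whole block of atoms with one independent Beta weight. For finitely many atoms this reads
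$$
M(x_1,\dots,x_m)\overset{d}{=}S_k\,M(x_1,\dots,x_k)+(1-S_k)\,M(x_{k+1},\dots,x_m), \tag{4}
$$
with three independent r.v.s on the right.

Let $G_\alpha(x)$ be the $(1-\alpha)$-quantile of $M(x)$. Gaffke [8] conjectured that it is a valid upper confidence limit (see also [11]), and Vlassis and Thomas [22] proved this. Hence (2) follows if $G_\alpha\le\mathrm{St}_\alpha$. This reduction is not new: to our recollection it underlies unpublished computer-assisted verifications of (2) for a few small $n$.

Our contribution is the inequality $G_\alpha\le\mathrm{St}_\alpha$ for all $n$, with the exact range of $\alpha$. We use (4) to split off the block of largest coordinates, and show that raising a block of size $k$ raises the quantile at rate at most $p_k$. The extremal problem behind this estimate is solved by adding one atom and counting sign changes. Reducing a tail problem to few distinct coefficients is a strategy known for Gamma sums from [3, 20].

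Section 2 collects properties of Dirichlet means and states the result on Gaffke's bound. Section 3 contains the main theorems, and Section 4 discusses what remains open. The longer proofs are in the Appendix.

## 2. Dirichlet means and Gaffke's bound

If $E_0,E_1,\dots$ are independent standard exponential r.v.s, then $M(v)$ is distributed as $\sum_i v_iE_i/\sum_iE_i$. Identity (4) follows from the Beta–Gamma algebra.

For nonconstant $v\in\mathbb R^l$, the r.v. $M(v)$ is a linear image of the uniform law on a simplex. It therefore has a log-concave density, which is positive on $(\min v,\max v)$; this is the B-spline with knots $v$ [4]. Let $f_{v,s}$ be the density of $M(v_1,\dots,v_l,s)$, the mean after one more step of (3). For $g$ of bounded variation, put
$$
\Lambda_g(s)=\int f_{v,s}\,\mathrm dg .
$$
Say that a function *rises once* if it is nonincreasing, then nondecreasing, then nonincreasing, where each phase may be absent.

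**Theorem 1.** *Let $v\in\mathbb R^l$ be nonconstant. Let $g$ and $H$ have bounded variation and be absolutely continuous, except possibly for one jump in $(\min v,\max v)$. Then:*

*(i) the map $v\mapsto\mathbb E\,g(M(v))$ is $C^1$ near $v$, with $i$th partial derivative $\Lambda_g(v_i)/l$;*

*(ii) if $\Lambda_H>0$ and $g-\lambda H$ rises once for every real $\lambda$, then $R=\Lambda_g/\Lambda_H$ satisfies*
$$
R(s_2)\ge\min\{R(s_1),R(s_3)\}\qquad\text{for } s_1\le s_2\le s_3 .
$$

*Proof.* For (i), let $(D_1,\dots,D_l)$ be the Dirichlet weights. For smooth $g$, the derivative is $\mathbb E[D_ig'(M(v))]$. Biasing the weights by $lD_i$ raises the $i$th Dirichlet parameter to $2$, which amounts to repeating the atom $v_i$. This gives the formula. The densities $f_{v,s}(t)$ are bounded locally uniformly in $(v,s)$, and are jointly continuous except at the endpoints of their support. The general case follows by mollification.

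For (ii), suppose that the inequality fails. By continuity we may assume that $v_1,\dots,v_l,s_1,s_2,s_3$ are distinct. Choose $\lambda$ strictly between $R(s_2)$ and $\min\{R(s_1),R(s_3)\}$, and different from every $R(v_i)$. Then $\Lambda=\Lambda_{g-\lambda H}$ has signs $+,-,+$ at $s_1,s_2,s_3$ and vanishes at no $v_i$.

Let $U$ be an $(l-1)$-fold primitive of $g-\lambda H$. Let $\Pi$ be the polynomial of degree at most $l-1$ that interpolates $U$ at $v_1,\dots,v_l$. The Hermite–Genocchi formula for divided differences gives
$$
U(s)-\Pi(s)=\frac{\Lambda(s)}{l!}\prod_{i=1}^l(s-v_i).
$$
The product changes sign at each $v_i$, where $\Lambda$ does not. Hence $U-\Pi$ has strictly alternating signs at some $l+3$ points, the last sign being positive.

If an absolutely continuous function has this property at $j$ points, then its derivative has it at $j-1$ points. After $l-1$ differentiations, $g-\lambda H$ minus a constant has signs $-,+,-,+$ at four increasing points. This is impossible for a function that rises once. $\square$

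The link between Dirichlet means and coverage is the following known result.

**Theorem 2** (Vlassis and Thomas [22]). *Let $Y_1,\dots,Y_n$ be independent, with $\mathbb EY_i=0$ and $Y_i\le1$. Put $K(y)=\mathbb P(E_0+\sum_iy_iE_i>0)$. Then $\mathbb P(K(Y)\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$.*

We cite the preprint [22] from memory, and therefore include a complete proof in Appendix A.1. It follows their idea of inserting variables into a chain, and we claim no novelty for it.

## 3. Finite-sample validity of the Stringer bound

Let $\tau=1.2564\ldots$ be the positive solution of $e^\tau=1+2\tau$, and put
$$
\alpha_*=e^{-\tau}=0.28466\ldots,\qquad \pi_1=1-e^{-\tau/n},\qquad \pi_k=\frac{k+1/2}{m}\quad(k\ge2).
$$
To treat all levels together, define $\bar p_k=\max\{p_k,\pi_k\}$ for $k<n$, and $\bar p_n=p_n$. Let $\overline{\mathrm{St}}_\alpha$ be the last expression in (1) with $\bar p_k$ in place of $p_k$. The theorems of this section are proved in Appendix A.3.

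**Theorem 3.** *The following hold for vectors with $x_1\ge\dots\ge x_m$.*

*(i) For all $n\ge1$ and $\alpha\in(0,1)$, $G_\alpha(x)\le\overline{\mathrm{St}}_\alpha(x)$.*

*(ii) If $\alpha\le\alpha_*$, then $\overline{\mathrm{St}}_\alpha=\mathrm{St}_\alpha$. Hence $G_\alpha\le\mathrm{St}_\alpha$ for all $n$.*

*(iii) If $\alpha>\alpha_*$, then for all large $n$ there is $t\in(0,1)$ such that $G_\alpha(x)>\mathrm{St}_\alpha(x)$ at $x=(1,t,0,\dots,0)$.*

The resulting coverage guarantee needs neither identical distributions nor a lower bound on the observations. In auditing terms, it allows understatements.

**Theorem 4.** *Let $T_1,\dots,T_n$ be independent r.v.s with $T_i\le1$ and common finite mean $\mu$. Let $x$ be the decreasing rearrangement of $(1,T_1,\dots,T_n)$.*

*(i) If $\alpha\le\alpha_*$, then $\mathbb P(\mathrm{St}_\alpha(x)\ge\mu)\ge1-\alpha$.*

*(ii) For every $\alpha\in(0,1)$, $\mathbb P(\overline{\mathrm{St}}_\alpha(x)\ge\mu)\ge1-\alpha$.*

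*(iii) If $\alpha\le1/2$ and all $T_i\ge0$, then $\mathbb P\bigl(\mathrm{St}_\alpha(x)+3/(2m)\ge\mu\bigr)\ge1-\alpha$.*

**Remark 1.** The level in Theorem 4(i) is exact. For Bernoulli observations with $p_1<\mu<p_2$, the bound fails exactly when no error is observed. This has probability $(1-\mu)^n$, which tends to $\alpha$ as $\mu\downarrow p_1$.

**Remark 2.** Audit tables often replace $p_k$ by $\lambda_k/n$ for $1\le k\le m$ in the first expression of (1). Here $\lambda_k$ is the $(1-\alpha)$-quantile of a Gamma r.v. $\Gamma_k$ with shape $k$ and scale $1$. For $\alpha\le\alpha_*$ and observations in $[0,1]$, this version is conservative too.

Indeed, $\mathbb P(\Gamma_k>k)\ge e^{-1}$ by [21], so $\lambda_k\ge k$. For $k\le\lambda\le n$, the binomial law with parameter $(n,\lambda/n)$ gives $\{0,\dots,k-1\}$ no more mass than the Poisson law with mean $\lambda$ does [1]. Hence $p_k\le\lambda_k/n$, and the bound is nondecreasing in each factor.

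**Example 1.** Suppose that $100$ monetary units, sampled with replacement, contain two errors, of relative sizes $0.8$ and $0.3$. At $\alpha=0.05$, the first Poisson factors are about $2.996$, $4.744$ and $6.296$. The customary calculation gives
$$
(2.996+1.748\times0.8+1.552\times0.3)/100\approx0.0486 .
$$
By Remark 2, this procedure has coverage at least 95% for every error distribution on $[0,1]$.

## 4. Concluding remarks and open problems

Theorem 4 settles (2) for every sample size at the usual confidence levels. We have not proved (2) for $\alpha_*<\alpha\le1/2$; in that range we obtain it only with the corrections in Theorem 4(ii) and (iii). Theorem 3(iii) does not disprove (2) there. It shows that a proof cannot rest on pointwise comparison with Gaffke's bound at the same level.

Our results assume independent observations with a common mean. They do not cover cell sampling, where the means differ, or sampling without replacement. Theorem 3 is deterministic, so any coverage guarantee for $G_\alpha$ under such a design would pass to the Stringer bound when $\alpha\le\alpha_*$.

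## Appendix

### A.1. Validity of Gaffke's bound

*Proof of Theorem 2.* Every centered law is a mixture of centered laws on at most two points of its support. Variables equal to zero can be dropped. We may thus assume that
$$
Y_i\in\{a_i,-b_i\},\qquad \mathbb P(Y_i=-b_i)=\frac{a_i}{a_i+b_i},\qquad 1\ge a_1\ge\dots\ge a_n>0,\quad b_i>0 .
$$

A *chain* of dimension $r$ is a sequence $y^0,\dots,y^r$ that starts at $(a_1,\dots,a_r)$ and switches one coordinate from $a_i$ to $-b_i$ at each step. Put
$$
Z_j=E_0+\sum_iy^j_iE_i,\qquad K_j=\mathbb P(Z_j>0),\qquad K_{r+1}=0 .
$$
The *law of the chain* gives mass $K_j-K_{j+1}$ to $y^j$. Under this law, the decreasing set $\{K\le\alpha\}$ has mass at most $\alpha$. It suffices to show that $(Y_1,\dots,Y_r)$ stochastically dominates a mixture of chain laws. We use induction on $r$, the case $r=0$ being trivial.

Below, $E$ and $E'$ are new independent standard exponential r.v.s, and $f_U$ is the density of $U$. Taking Fourier transforms shows that
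$$
\mathbb P(Z+sE>0)-\mathbb P(Z+tE>0)=(s-t)f_{Z+sE+tE'}(0). \tag{5}
$$

Fix a chain, write $(a,b)=(a_{r+1},b_{r+1})$, and define
$$
\rho(U)=\frac{f_U(0)}{f_{U-bE}(0)}=\frac{f_U(0)}{\mathbb Ef_U(bE)} .
$$
This ratio is nonincreasing in $U$ for the likelihood ratio order. The r.v.s $sE'$ increase with $s\in\mathbb R$ in that order. The order is preserved by adding an independent r.v. with log-concave density [17, Section 1.C].

Put $A_j=\mathbb P(Z_j+aE>0)$ and $B_j=\mathbb P(Z_j-bE>0)$, with $B_{r+1}=0$. By (5),
$$
\theta_j:=\frac{A_j-K_j}{A_j-B_j}=\frac a{a+b}\,\rho(Z_j+aE').
$$
Hence $0=\theta_0\le\dots\le\theta_r\le\theta_{r+1}:=1$. Choose $J\in\{0,\dots,r\}$ with $\mathbb P(J<j)=\theta_j$, and form the chain
$$
(y^0,a),\dots,(y^J,a),(y^J,-b),\dots,(y^r,-b).
$$
In the resulting mixture, the states with index at least $j$ have total mass $\theta_jB_j+(1-\theta_j)A_j=K_j$. So the first $r$ coordinates keep the law of the original chain.

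The state $(y^j,-b)$ has mass $\theta_{j+1}(B_j-B_{j+1})$. If $j<r$ and the next step switches coordinate $i$, then (5) and $a_i\ge a$ give
$$
\frac{K_j-K_{j+1}}{B_j-B_{j+1}}=\rho(Z_{j+1}+a_iE')\le\rho(Z_{j+1}+aE')=\frac{a+b}a\,\theta_{j+1}.
$$
For $j=r$, we have $B_r=K_r/(1+b)\ge aK_r/(a+b)$.

Thus, given the first $r$ coordinates, the new one equals $-b$ with probability at least $a/(a+b)$. The mixture is therefore dominated by the product of the original chain law and the law of $Y_{r+1}$. This completes the induction. $\square$

### A.2. Inequalities for Beta distributions

Put $\mathcal E(z)=\int_0^1e^{sz}\,\mathrm ds$. This function is increasing, $\mathcal E(z)\ge e^{z/2}$, and $\mathcal E(\tau)=2$. The first lemma treats the configurations that will turn out to be extremal.

**Lemma 1.** *Let $1\le k<n$ and $l=m-k$. Let $-1<a<b$ and $b>0$, with $a<0$ if $k=1$. Let $y$ have $k$ coordinates equal to $1$, one equal to $-a$, and $l-1$ equal to $-b$. Put $A=a/(1+a)$ and $B=b/(1+b)$, and let $\nu$ be the mean of the density*
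$$
f(w)\propto w^{k-1}(w-A)^{l-2},\qquad A^+<w<B,
$$
*where $A^+=\max\{A,0\}$. Then $\nu\ge kB/(k+1)$. If $\nu\ge\pi_k$, then*
$$
\mathbb P(M(y)>0)\le\mathbb P(S_k>\nu).
$$

*Proof.* Let $\xi$ have density $f$ and variance $\sigma^2$. Since $f(w)/w^{k-1}$ is nondecreasing on $(0,B)$, we have $\nu\ge kB/(k+1)$. Put
$$
u=\frac{B-\nu}{\nu}\in\Bigl(0,\frac1k\Bigr],\qquad \epsilon=\frac1{l-1},\qquad \beta=B(B-A)f(B-),\qquad \gamma=\frac{\nu-A}{\beta}.
$$
We have $(w(w-A)f)'=(nw-kA)f$. Integrating this against $1$ and against $w-\nu$ gives
$$
\beta=n\nu-kA,\qquad (B-\nu)\beta=\nu(\nu-A)+m\sigma^2 .
$$
It follows that $1-k\gamma=(l-1)\nu/\beta>0$ and $\gamma=u-m\epsilon(\sigma/\nu)^2(1-k\gamma)$. In particular $\gamma\le u$, so
$$
\gamma\le u-m\epsilon(\sigma/\nu)^2(1-ku). \tag{6}
$$

Let $C\omega$ be the density of $S_k$, where $\omega(w)=w^{k-1}(1-w)^{l-1}$. By (4), $\mathbb P(M(y)>0)=\mathbb P(S_k/(1-S_k)>V)$, where $V$ is independent of $S_k$ and has distribution function $((t-a)/(b-a))^{l-1}$ on $[a,b]$. Substituting $t=w/(1-w)$ gives
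$$
\mathbb P(M(y)>0)-\mathbb P(S_k>B)=C(1-B)^{l-1}\int_{A^+}^Bw^{k-1}\Bigl(\frac{w-A}{B-A}\Bigr)^{l-1}\mathrm dw=C\gamma B\,\omega(B).
$$
Put $\chi=\log(\omega(\nu)/\omega(B))$. Since $\omega$ is log-concave, $\int_\nu^B\omega\ge(B-\nu)\omega(B)\mathcal E(\chi)$. It therefore suffices to prove
$$
(1+u)\gamma/u\le\mathcal E(\chi). \tag{7}
$$

Now $\chi=-(l-1)\log(1-u\nu/(1-\nu))-(k-1)\log(1+u)$. Put $d=1/\pi_k-1$, so that $d\ge1/\nu-1>u$. The inequality $-\log(1-t)\ge t/(1-t/2)$ yields
$$
\chi\ge\frac{(l-1)u}{d-u/2}-(k-1)\log(1+u). \tag{8}
$$

*The case $k\ge2$.* Put $z=(k+\frac12)u$. The first term on the right of (8) equals $z/(1+\epsilon(1-z)/2)$, which is at least $z-\epsilon z(1-ku)/2$. From $\log(1+u)\le u-u^2/2+u^3/3$ and $(k+1)u\le3/2$, we also get
$$
(k+1)\log(1+u)\le z+u(1-ku)/2 .
$$
Since $m\epsilon=1+(k+1)\epsilon$, these bounds give
$$
\chi-2\log(1+u)\ge-\tfrac12m\epsilon u(1-ku).
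$$

The r.v. $B-\xi$ has a nonincreasing density on $(0,\infty)$, so its law is a mixture of uniform laws on intervals $(0,c)$. Hence $\sigma^2\ge(B-\nu)^2/3$. By (6),
$$
2\log(\gamma/u)\le-\tfrac23m\epsilon u(1-ku).
$$
Thus $(1+u)\gamma/u\le e^{\chi/2}$, which proves (7).

*The case $k=1$.* Here $l=n$ and $A<0$, so $f$ is a polynomial with nonnegative coefficients. Thus the law of $\xi/B$ is a mixture of Beta laws with parameters $(j,1)$. Such a law with mean $c$ has second moment $c/(2-c)$, which is convex in $c$. Jensen's inequality gives $(\sigma/\nu)^2\ge u^2/(1+2u)$. Since $m\epsilon=1+2\epsilon$, (6) implies
$$
\frac{(1+u)\gamma}u\le1+\frac{u^2(2+u)}{1+2u}-\frac{2\epsilon u(1-u^2)}{1+2u}\le1+u^{5/3}-\frac43\epsilon u(1-u). \tag{9}
$$
The last step uses $(1+2u)^3-u(2+u)^3=(1-u)^3(1+u)\ge0$.

Next,
$$
d=\frac1{e^{\tau/n}-1}\le\frac n\tau-\frac12+\frac{\tau}{12n}. \tag{10}
$$
As $1-\tau+\tau^2/(12n)<0$ and $\tau<4/3$, (8) gives
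$$
\chi\ge\frac{\tau u}{1+\epsilon\tau(1-u)/2}\ge\tau\eta,\qquad \eta:=u\bigl(1-\tfrac23\epsilon(1-u)\bigr)\in(0,1].
$$
In the series $\mathcal E(\tau\eta)-1=\sum_{j\ge1}\tau^j\eta^j/(j+1)!$, the coefficients of the powers of $\eta$ sum to $1$. The corresponding mean exponent is $\tau\mathcal E'(\tau)=2\tau-1<5/3$. By the inequalities of Jensen and Bernoulli,
$$
\mathcal E(\chi)\ge1+\eta^{5/3}\ge1+u^{5/3}-\tfrac{10}9\epsilon u(1-u).
$$
Comparison with (9) proves (7). $\square$

**Lemma 2.** *The factors $\bar p_1,\dots,\bar p_n$ have the following properties:*

*(i) $\bar p_k/k$ is nonincreasing in $k$;*

*(ii) if $\alpha\le\alpha_*$, then $\bar p_k=p_k$;*

*(iii) if $\alpha\le1/2$, then $\bar p_k\le p_k+3/(2m)$.*

*Proof.* We may assume that $1\le k<n$.

For (i), put $B=(k+1)\bar p_k/k$. We must show that $\bar p_{k+1}\le B$, and may assume $B<1$. Apply Lemma 1 with $b=B/(1-B)$ and $-1<a<0$. Then $\nu\ge\bar p_k\ge\pi_k$, so $\mathbb P(M(y)>0)\le\alpha$. Letting $a\downarrow-1$ gives $\mathbb P(S_{k+1}>B)\le\alpha$, that is, $p_{k+1}\le B$. Moreover $\pi_j/j$ is nonincreasing, because (10) gives $\pi_1\ge\tau/m>\pi_2/2$. Hence $\pi_{k+1}\le B$ as well.

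For (ii), note that $p_1=1-\alpha^{1/n}\ge\pi_1$. For $k,l\ge2$ and $m=k+l$, put $t(k,l)=\mathbb P(S_k>\pi_k)$. We show that
$$
t(k,l)\ge\tfrac72e^{-5/2}=0.2872\ldots>\alpha_* .
$$

First, $t(k,l)$ is nondecreasing in $k$. Put $L=l-\frac12$ and $c=L/(m+1)$, and let $\varphi$ be the Beta density with parameter $(l,k)$. The recurrence for the incomplete Beta function gives
$$
t(k+1,l)-t(k,l)=\frac{c(1-c)}k\varphi(c)-\int_c^{c+c/m}\varphi .
$$
The density $\varphi$ is log-concave, and $(c/m)(\log\varphi)'(c)\le s:=5L/(m(2k+3))<1$. Since $\mathcal E(s)\le(1-s/2)^{-1}$, the integral is at most $c\varphi(c)/(m(1-s/2))$. So the difference is nonnegative if $m(1-s/2)(1-c)\ge k$. This condition is equivalent to $3m/2-5L/4\ge k$, which holds.

It remains to bound
$$
t(2,m-2)=\frac72\Bigl(1-\frac5{2m}\Bigr)^{m-2}\Bigl(1-\frac{10}{7m}\Bigr).
$$
For $m=4,5,6,7$, the values are $0.316\ldots$, $0.3125$, $0.308\ldots$ and $0.305\ldots$. For $m\ge8$, the inequality $-\log(1-z)\le z+z^2/(2(1-z))$ gives
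$$
-\log\frac{t(2,m-2)}{7/2}\le\frac52+\frac1m\Bigl(-\frac{25}{56}+\frac{25}{16m-40}+\frac{50}{49m-70}\Bigr)<\frac52 .
$$

For (iii), an integer mean of a binomial law is also a median [10]. Hence $p_k\ge(k-1)/n\ge(k-1)/m$, which settles $k\ge2$. For $k=1$ and $n\ge2$, we have $\pi_1\le\tau/(n+\tau/2)\le3/(2m)$. $\square$

### A.3. Proofs of Theorems 3 and 4

*Proof of Theorem 3.* Put $F(y)=\mathbb P(M(y)>0)$ for $y\in\mathbb R^m$. By Theorem 1(i), $F$ is $C^1$ with positive partial derivatives $F_i$ wherever $y$ has coordinates of both signs. The main task is to prove, for $1\le k\le n$, that
$$
\sum_{i=1}^kF_i(y)\le\bar p_k\sum_{i=1}^mF_i(y)\quad\text{if } y_1=\dots=y_k=\max_iy_i=1\text{ and }F(y)=\alpha. \tag{11}
$$

*Step 1: splitting off the top block.* Put $l=m-k$, $p=\bar p_k$ and $q=p/(1-p)$. Write $y=(1,\dots,1,-v_1,\dots,-v_l)$ with $v_i\ge-1$. The r.v. $S_k/(1-S_k)$ has distribution function $H$ and density
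$$
h(t)\propto t^{k-1}(1+t)^{-m}\mathbf 1_{\{t\ge0\}} .
$$
Put $g(t)=(t-q)h(t)$ and $V=M(v)$, and define
$$
\Phi(v)=1-\mathbb EH(V),\qquad \Psi(v)=\mathbb Eg(V).
$$
By (4), $F(y)=\Phi(v)$.

Add $s(1-p)$ to the first $k$ coordinates of $y$, and subtract $sp$ from the others. This replaces $V$ by $(V+sp)/(1+s(1-p))$. Differentiating at $s=0$ gives
$$
\sum_{i\le k}F_i-p\sum_{i\le m}F_i=(1-p)\Psi(v).
$$
So (11) says that $\Psi\le0$ on
$$
\mathcal C=\{v\in[-1,\infty)^l:\Phi(v)=\alpha\}.
$$
This set is compact, because $\Phi$ is continuous and tends to $0$ as $\max v\to\infty$. On $\mathcal C$ we have $\max v>0$. Thus $V$ has no atom at $0$, and $\Psi$ is continuous on $\mathcal C$.

If $v\in\mathcal C$ is constant, then $V=p_k/(1-p_k)\le q$, so $\Psi(v)\le0$. This proves (11) for $k=n$. We proceed by downward induction on $k$.

*Step 2: three special cases.* Let $k<n$, and let $v\in\mathcal C$ be nonconstant with $v_1\le\dots\le v_l$. We show that $\Psi(v)\le0$ in each of the following cases.

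(a) Suppose $v_1=-1$. Then $y_{k+1}=1$. Symmetry, the induction hypothesis and Lemma 2(i) give
$$
\frac{F_1}{\sum_iF_i}\le\frac{\bar p_{k+1}}{k+1}\le\frac{\bar p_k}k,
$$
which is (11).

(b) Suppose $k=1$ and $v_1\ge0$. Then $H$ is concave on $[0,\infty)$, so $g(V)\le H(V)-H(q)$. Hence $\Psi(v)\le1-\alpha-H(q)\le0$.

(c) Suppose $v=(a,b,\dots,b)$ and neither (a) nor (b) applies. With the notation of Lemma 1, the substitution $t=w/(1-w)$ shows that $\Psi(v)$ is a positive multiple of
$$
\int_{A^+}^B(w-p)\,w^{k-1}(w-A)^{l-2}\,\mathrm dw .
$$
If this were positive, then $\nu>p\ge\pi_k$. Lemma 1 would give $\alpha=\Phi(v)\le\mathbb P(S_k>\nu)<\alpha$, a contradiction.

*Step 3: reduction to these cases.* For $\delta>0$, let $v$ maximize
$$
\Psi(v)-\delta(\min v+\max v)
$$
over $\mathcal C$, with $v_1\le\dots\le v_l$. Suppose that $v$ is nonconstant and is not covered by Step 2. Then $-1<v_1\le v_2<v_l$, and $v_1<0<v_l$ if $k=1$.

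Theorem 1(i) therefore applies to $g$ and $H$. It gives $\partial_i\Psi=\Lambda_g(v_i)/l$ and $\partial_i\Phi=-\Lambda_H(v_i)/l$. Also $\Lambda_H>0$, since $v_l>0$. Put $R=\Lambda_g/\Lambda_H$.

By the implicit function theorem, we can move within $\mathcal C$ by raising $v_2$ at initial rate $1/\Lambda_H(v_2)$ and lowering $v_1$ at initial rate $1/\Lambda_H(v_1)$. Maximality implies
$$
\frac{R(v_2)-R(v_1)}l+\frac\delta{\Lambda_H(v_1)}\le0,
$$
so $R(v_2)<R(v_1)$. Raising $v_2$ while lowering all maximal coordinates together shows in the same way that $R(v_2)<R(v_l)$.

On the other hand, for $t=w/(1-w)>0$ and real $\lambda$,
$$
(g-\lambda H)'(t)=h(t)\Bigl[1-\lambda+\frac{w-p}{1-p}\Bigl(\frac{k-1}w-m\Bigr)\Bigr].
$$
The bracket is concave in $w$, so the set where it is positive is an interval. Moreover, $g-\lambda H$ vanishes on $(-\infty,0)$, and its only possible jump is a downward one at $0$. Thus $g-\lambda H$ rises once. Theorem 1(ii) gives $R(v_2)\ge\min\{R(v_1),R(v_l)\}$, a contradiction.

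Hence $\Psi\le0$ at the maximizer. Since $\mathcal C$ is bounded, letting $\delta\downarrow0$ gives $\Psi\le0$ on all of $\mathcal C$. This proves (11).

*Step 4: integration.* For nonconstant $x$, the quantile solves $F(x-G_\alpha(x)\mathbf 1)=\alpha$. The function $F$ is invariant under positive scaling, so implicit differentiation gives
$$
\partial_iG_\alpha(x)=\frac{F_i(y)}{\sum_jF_j(y)},\qquad y=\frac{x-G_\alpha(x)\mathbf 1}{\max x-G_\alpha(x)} .
$$
Let $x\wedge s$ denote the coordinatewise minimum. The function $s\mapsto G_\alpha(x\wedge s)$ is Lipschitz. It equals $x_m$ at $s=x_m$ and $G_\alpha(x)$ at $s=x_1$. By (11), its derivative on $(x_{k+1},x_k)$ is at most $\bar p_k$. Integration proves (i), and (ii) follows from Lemma 2(ii).

*Step 5: sharpness.* As $n\to\infty$, $np_1\to\lambda_1$ and $np_2\to\lambda_2$, where
$$
e^{-\lambda_1}=(1+\lambda_2)e^{-\lambda_2}=\alpha .
$$
If $\alpha>\alpha_*$, then $0<\lambda_1<\tau$, so $(1+2\lambda_1)e^{-2\lambda_1}>\alpha$. Hence $\lambda_2>2\lambda_1$, and $p_2>2p_1$ for large $n$.

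At $x=(1,t,0,\dots,0)$, both bounds equal $p_2$ when $t=1$. By symmetry and homogeneity, the derivative of $G_\alpha$ in $t$ at that point is $p_2/2$. The Stringer bound is affine in $t\in[0,1]$ with the larger slope $p_2-p_1$. So $G_\alpha>\mathrm{St}_\alpha$ for $t$ slightly below $1$, which proves (iii). $\square$

*Proof of Theorem 4.* The case $\mu=1$ is trivial. Otherwise, put $Y_i=(T_i-\mu)/(1-\mu)$. These r.v.s satisfy the assumptions of Theorem 2, and $K(Y)$ is the conditional probability, given the data, that $M(x)>\mu$. If $G_\alpha(x)<\mu$, then $K(Y)\le\alpha$. Hence $\mathbb P(G_\alpha(x)<\mu)\le\alpha$.

Parts (i) and (ii) now follow from Theorem 3. For (iii), Lemma 2(iii) gives
$$
\overline{\mathrm{St}}_\alpha(x)-\mathrm{St}_\alpha(x)\le\frac{3(x_1-x_m)}{2m}\le\frac3{2m}. \qquad\square
$$

## References

[1] Anderson, T.W. and Samuels, S.M. (1967). Some inequalities among binomial and Poisson probabilities. *Proc. Fifth Berkeley Symp. Math. Statist. Probab.* **1** 1–12.

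[2] Bickel, P.J. (1992). Inference and auditing: the Stringer bound. *Internat. Statist. Rev.* **60** 197–209.

[3] Bock, M.E., Diaconis, P., Huffer, F.W. and Perlman, M.D. (1987). Inequalities for linear combinations of gamma random variables. *Canad. J. Statist.* **15** 387–395.

[4] Curry, H.B. and Schoenberg, I.J. (1966). On Pólya frequency functions IV. *J. Analyse Math.* **17** 71–107.

[5] de Jager, N.G., Pap, G. and van Zuijlen, M.C.A. (1997). Facts, phantasies and a new proposal concerning the Stringer bound. *Comput. Math. Appl.* **33** 37–54.

[6] Favaro, S., Guglielmi, A. and Walker, S.G. (2012). A class of measure-valued Markov chains and Bayesian nonparametrics. *Bernoulli* **18** 1002–1030.

[7] Feigin, P.D. and Tweedie, R.L. (1989). Linear functionals and Markov chains associated with Dirichlet processes. *Math. Proc. Cambridge Philos. Soc.* **105** 579–585.

[8] Gaffke, N. (2005). Three test statistics for a nonparametric one-sided hypothesis on the mean of a nonnegative variable. *Math. Methods Statist.* **14** 451–467.

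[10] Jogdeo, K. and Samuels, S.M. (1968). Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. *Ann. Math. Statist.* **39** 1191–1195.

[11] Learned-Miller, E. and Thomas, P.S. (2019). A new confidence interval for the mean of a bounded random variable. arXiv:1905.06208.

[12] Panel on Nonstandard Mixtures of Distributions (1989). Statistical models and analysis in auditing. *Statist. Sci.* **4** 2–33.

[13] Pap, G. and van Zuijlen, M.C.A. (1995). The Stringer bound in case of uniform taintings. *Comput. Math. Appl.* **29** 51–59.

[14] Pap, G. and van Zuijlen, M.C.A. (1996). On the asymptotic behaviour of the Stringer bound. *Statist. Neerlandica* **50** 367–389.

[15] Rubin, D.B. (1981). The Bayesian bootstrap. *Ann. Statist.* **9** 130–134.

[17] Shaked, M. and Shanthikumar, J.G. (2007). *Stochastic Orders*. New York: Springer.

[19] Stringer, K.W. (1963). Practical aspects of statistical sampling in auditing. *Proc. Bus. Econom. Statist. Sect., Amer. Statist. Assoc.* 405–411.

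[20] Székely, G.J. and Bakirov, N.K. (2003). Extremal probabilities for Gaussian quadratic forms. *Probab. Theory Related Fields* **126** 184–202.

[21] Teicher, H. (1955). An inequality on Poisson probabilities. *Ann. Math. Statist.* **26** 147–149.

[22] Vlassis, N. and Thomas, P.S. (2026). An exact distribution-free test for means of nonnegative random variables. Preprint.
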